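\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools,enumerate}
\usepackage{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cont}[1]{\stackrel{#1}{\frown}}

\begin{document}

\title[A diagram proof of the free fourth moment bound]{A diagram proof of the
free quantitative Fourth Moment Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fourth moment bound of Bourguin and Campese for
Wigner integrals with symmetric kernels, with the same constant. The variance of
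the squared free gradient is read off from the free Wick formula, by counting
the ways to split a regular graph on four vertices into two non-crossing graphs.
This replaces the bicontractions, the biproduct formula and the chaos expansion
of the original argument. The resulting identity also shows that the constant
has the optimal order of growth.
\end{abstract}
\maketitle

\section{Introduction}

Let $F=I_n(f)$ be a self-adjoint Wigner integral of unit variance on a tracial
$W^*$-probability space $(\mathscr{A},\varphi)$. Kemp, Nourdin, Peccati and
Speicher \cite{KNPS} proved that, for fixed $n$, a sequence of such integrals
tends in law to a standard semicircular variable $S$ exactly when its fourth
moments tend to $2$. In the notation recalled in Section~\ref{prelim}, they also
obtained the estimate \cite[Theorem 1.10]{KNPS}
\begin{equation}
\label{knps}
d_{\mathcal{C}_2}(F,S)\leq\frac12\,\varphi\otimes\varphi\left(\left|
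\int_{\R_+}\nabla_s(N_0^{-1}F)\,\sharp\,(\nabla_sF)^*\,ds-1\otimes1
\right|\right),
\end{equation}
and for $n=2$ they controlled its right-hand side by the fourth moment. Bourguin
and Campese \cite[Theorem 3.7]{BC} did so in every order, under the assumption
that the kernel is symmetric.

\begin{theorem*}[Bourguin--Campese]
If $f\in L^2(\R_+^n)$ is symmetric with $\norm{f}=1$, then $F=I_n(f)$ satisfies
\begin{equation}
\label{main}
\varphi\otimes\varphi\left(\left|
\int_{\R_+}\nabla_s(N_0^{-1}F)\,\sharp\,(\nabla_sF)^*\,ds-1\otimes1
\right|^2\right)\leq C_n\big(\varphi(F^4)-2\big),
\end{equation}
where
\begin{equation}
\label{constant}
\begin{gathered}
C_n=\frac{1}{n^2}\max\{P_n(1),\dots,P_n(n)\},\\
P_n(u)=\frac13u^2(n-u+1)\big(2(n-u)^2+4(n-u)+3\big).
\end{gathered}
\end{equation}
\end{theorem*}

In \cite{BC} the location of the maximum is expressed by radicals. We check in
Remark~\ref{remarks} that the two descriptions of $C_n$ agree.

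The purpose of this note is to give a simpler proof of this theorem. The
argument in \cite{BC}, which is the only earlier one we know of, finds the whole
chaos expansion of $\Gamma=\int\nabla_sF\,\sharp\,(\nabla_sF)^*ds$. It
introduces bicontractions, proves a product formula for bi-integrals, compares
bicontractions with ordinary contractions, and then reindexes and regroups a
fourfold sum. However, \eqref{main} involves only the mean of $\Gamma$, which is
$n$, and its second moment. We compute the latter directly.

By the free Wick formula, a fourth moment of Wigner integrals is a sum over
non-crossing graphs on the four corners of a square. The gradient has two tensor
legs, so the second moment of $\Gamma$ is a sum over \emph{pairs} of such
graphs. The gradient also sums over all ways of dividing the order between its
legs. As a result, the only condition on a pair is that its sum be regular, and
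the sides of the square can be shared out independently of one another. This
gives an exact formula (Theorem~\ref{moment}), from which \eqref{main} follows
by the Cauchy--Schwarz inequality.

The tools we use are standard. The Wick formula for Wigner integrals is taken
from \cite{KNPS}. Encoding moments by graphs, and bounding the resulting
integrals by contraction norms, are familiar from the Wiener space
\cite{NuP,NoP,PT}. The polynomial $P_n$ and the final passage to its maximum
come from \cite{BC}. What is new here, as far as we know, is the count of pairs
of graphs and the identity it yields. Later work on free fourth moment bounds
has taken another direction. C\'ebron \cite{Ceb} replaced $\Gamma/n$ by a
different free Stein kernel, and bounded the Wasserstein distance $W_2(F,S)$ by
$n^{3/4}(\varphi(F^4)-2)^{1/4}$ for all self-adjoint $F$ and by
$n^{1/2}(\varphi(F^4)-2)^{1/2}$ for symmetric kernels. His approach was extended
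to vectors by Diez \cite{Diez} and to sums of two integrals by Chen and Li
\cite{CL}. These results improve and extend the distance bound that follows from
\eqref{main}, but they do so by estimating a different quantity.

Section~\ref{prelim} fixes notation and states the facts we borrow.
Section~\ref{results} contains the moment formula, the proof of \eqref{main} and
some comments on the constant.

\section{Preliminaries}
\label{prelim}

\subsection{Wigner integrals and the Wick formula}
We refer to \cite{BS,KNPS} for the material in this section. Let
$(\mathscr{A},\varphi)$ be a tracial $W^*$-probability space carrying a free
Brownian motion, and let $I_n(f)\in\mathscr{A}$ be the Wigner integral of
$f\in L^2(\R_+^n)$, with $I_0(1)=1$. The maps $I_n$ are isometries into
$L^2(\mathscr{A},\varphi)$ with mutually orthogonal ranges.

A kernel is \emph{symmetric} if it is real-valued and invariant under
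permutations of its variables. Its Wigner integral is then self-adjoint. By
polarization, the real span of the powers $h^{\otimes n}$, with
$h\in L^2(\R_+)$ real-valued, is dense in the symmetric kernels of order $n$.
For two symmetric kernels $f,g$ of order $n$ and $0\leq a\leq n$, the $a$-th
contraction is
\[
(f\cont{a}g)(p,q)=\int_{\R_+^a}f(x,p)\,g(x,q)\,dx,\qquad p,q\in\R_+^{n-a}.
\]
The Cauchy--Schwarz inequality gives $\norm{f\cont{a}g}\leq\norm{f}\norm{g}$.

Divide $k_1+\dots+k_r$ ordered points into consecutive, possibly empty, blocks
of sizes $k_1,\dots,k_r$. Write $NC_2(k_1,\dots,k_r)$ for the set of
non-crossing pairings of these points with no pair inside a block. The free Wick
formula \cite[Proposition 1.38]{KNPS} states that, for
$g_i\in L^2(\R_+^{k_i})$,
\begin{equation}
\label{wick}
\varphi\big(I_{k_1}(g_1)\cdots I_{k_r}(g_r)\big)
=\sum_{\pi\in NC_2(k_1,\dots,k_r)}\int_\pi g_1\otimes\dots\otimes g_r,
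\end{equation}
where $\int_\pi$ means that the two variables in each pair of $\pi$ are
identified and integrated over $\R_+$.

The distance $d_{\mathcal{C}_2}(X,Y)$ in \eqref{knps} is the supremum of
$|\varphi(\psi(X))-\varphi(\psi(Y))|$ over the functions
$\psi(x)=\int e^{ix\xi}\nu(d\xi)$, where $\nu$ is a complex measure with
$\int\xi^2|\nu|(d\xi)\leq1$.

\subsection{The free gradient operator}
The algebra $\mathscr{A}\otimes\mathscr{A}^{\mathrm{op}}$ has trace
$\varphi\otimes\varphi$, and its product and involution are
\[
(A\otimes B)\,\sharp\,(C\otimes D)=AC\otimes DB,\qquad
(A\otimes B)^*=A^*\otimes B^*.
\]
We write $L^p$ and $\norm{\cdot}_p$ for the associated non-commutative spaces
and norms. For $n\geq1$ one has $N_0^{-1}I_n(f)=I_n(f)/n$, and for symmetric $f$
the free gradient is
\begin{equation}
\label{gradient}
\nabla_sI_n(f)=\sum_{k+l=n-1}(I_k\otimes I_l)\big(f(s,\cdot)\big),
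\end{equation}
with $f(s,\cdot)$ regarded as an element of $L^2(\R_+^k)\otimes L^2(\R_+^l)$.
Here and below, summation indices are non-negative integers. The $n$ terms in
\eqref{gradient} are orthogonal, so
$\int\norm{\nabla_sI_n(f)}_2^2\,ds=n\norm{f}^2$. Hence
\[
\Gamma(f,g)=\int_{\R_+}\nabla_sI_n(f)\,\sharp\,\big(\nabla_sI_n(g)\big)^*\,ds
\]
is a well-defined real-bilinear map from pairs of symmetric kernels to $L^1$,
and
\begin{equation}
\label{basic}
\norm{\Gamma(f,g)}_1\leq n\norm{f}\norm{g},\quad
\Gamma(f,g)^*=\Gamma(g,f),\quad
\varphi\otimes\varphi\big(\Gamma(f,f)\big)=n\norm{f}^2.
\end{equation}

\section{Main results}
\label{results}

\subsection{Graphs on four vertices and a moment formula}
Label the corners of a square $1,2,3,4$ in cyclic order.

\begin{definition}
A \emph{graph} is a loopless multigraph on these four vertices, that is, a
family $G=(G_{ij})_{i<j}$ of edge multiplicities. Graphs are added by adding
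multiplicities. We call $G$ \emph{non-crossing} if it does not use both
diagonals, that is, if $G_{13}G_{24}=0$. Let $K(a,b,c)$ be the graph with
\[
G_{12}=G_{34}=a,\qquad G_{14}=G_{23}=b,\qquad G_{13}=G_{24}=c.
\]
Given symmetric kernels $f_1,\dots,f_4$ of order $a+b+c$, place $f_i$ at vertex
$i$ and one variable on each edge of $K(a,b,c)$, and set
\[
T_{a,b,c}(f_1,\dots,f_4)=\int f_1(x,y,z)\,f_2(x,y',z')\,f_3(x',y',z)\,f_4(x',y,z'),
\]
the integral being over $x,x'\in\R_+^a$, $y,y'\in\R_+^b$ and $z,z'\in\R_+^c$. We
abbreviate $T_{a,b,c}(f,f,f,f)$ to $T_{a,b,c}(f)$.
\end{definition}

\begin{lemma}\hfill
\label{graphs}
\begin{enumerate}[(i)]
\item The $m$-regular graphs are the $K(a,b,c)$ with $a+b+c=m$.
\item Recording the number of pairs between any two blocks is a bijection from
$NC_2(k_1,\dots,k_4)$ to the non-crossing graphs with degrees $k_1,\dots,k_4$.
\item $|T_{a,b,c}(f_1,\dots,f_4)|\leq\norm{f_1\cont{a}f_2}\,\norm{f_3\cont{a}f_4}$,
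and $T_{a,b,0}(f)=\norm{f\cont{a}f}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The degrees $d_i$ of any graph satisfy $d_1+d_2-d_3-d_4=2(G_{12}-G_{34})$,
and likewise for the other two pairs of disjoint edges.

(ii) A pair joining blocks $1$ and $3$ crosses every pair joining blocks $2$ and
$4$, so the graph is non-crossing. Conversely, given a non-crossing graph,
there is exactly one way to avoid crossings: the points of block $i$ are joined,
in order, to the blocks $i-1$, $i-2$, $i-3$ (modulo $4$), and the pairs between
two blocks are nested.

(iii) Integrating out $x$ and $x'$ leaves the integral of
\[
(f_1\cont{a}f_2)(y,z,y',z')\,(f_3\cont{a}f_4)(y',z,y,z'),
\]
to which we apply the Cauchy--Schwarz inequality. The two factors coincide if
$c=0$ and all four kernels are equal.
\end{proof}

The $n$-regular non-crossing graphs are thus the $K(a,n-a,0)$. For a symmetric
kernel $f$ with $\norm{f}=1$, the Wick formula therefore reduces to the
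following identity from \cite{KNPS}:
\begin{equation}
\label{fourth}
\varphi\big(I_n(f)^4\big)=\sum_{a=0}^nT_{a,n-a,0}(f)
=2+\sum_{a=1}^{n-1}\norm{f\cont{a}f}^2.
\end{equation}
The same reasoning, with two graphs in place of one, applies to the gradient.
Put $\varepsilon_0=1$, and $\varepsilon_c=2$ for $c\geq1$.

\begin{theorem}
\label{moment}
The map $\Gamma$ takes its values in $L^2$, and for all symmetric kernels
$f_1,\dots,f_4$ of order $n\geq1$,
\begin{equation}
\label{identity}
\varphi\otimes\varphi\big(\Gamma(f_1,f_2)\,\sharp\,\Gamma(f_3,f_4)\big)
=\sum_{a+b+c=n}a^2(b+1)^2\varepsilon_c\,T_{a,b,c}(f_1,\dots,f_4).
\end{equation}
\end{theorem}

\begin{proof}
First take $f_i=h_i^{\otimes n}$ with $h_i$ real-valued, and give each graph the
weight $w(G)=\prod_{i<j}\langle h_i,h_j\rangle^{G_{ij}}$. The operators
$X_{i,k}=I_k(h_i^{\otimes k})$ are self-adjoint, and
\[
\nabla_sI_n(f_i)=h_i(s)\sum_{k+l=n-1}X_{i,k}\otimes X_{i,l}.
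\]
The left-hand side of \eqref{identity} is therefore
\[
\langle h_1,h_2\rangle\langle h_3,h_4\rangle
\sum_{\substack{k_i+l_i=n-1\\ i=1,\dots,4}}
\varphi(X_{1,k_1}X_{2,k_2}X_{3,k_3}X_{4,k_4})\,
\varphi(X_{4,l_4}X_{3,l_3}X_{2,l_2}X_{1,l_1}).
\]
By \eqref{wick} and Lemma~\ref{graphs}(ii), the first trace is the sum of $w(G)$
over the non-crossing graphs $G$ with degrees $k_i$. Reversing the order of the
corners preserves the diagonals, so the second trace is the sum of $w(H)$ over
the non-crossing graphs $H$ with degrees $l_i$. We obtain
\[
\langle h_1,h_2\rangle\langle h_3,h_4\rangle
\sum_{\substack{G,H\text{ non-crossing}\\ G+H\text{ is $(n-1)$-regular}}}w(G+H).
\]
By Lemma~\ref{graphs}(i), $G+H=K(a-1,b,c)$ with $a\geq1$ and $a+b+c=n$. Together
with the prefactor, such a pair contributes
$w(K(a,b,c))=T_{a,b,c}(f_1,\dots,f_4)$.

To count these pairs it is enough to choose $G$. The sides of the square play no
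part in the non-crossing condition, so there are $a$ choices for each of
$G_{12},G_{34}$ and $b+1$ choices for each of $G_{14},G_{23}$. Neither $G$ nor
$H$ may use both diagonals, so $(G_{13},G_{24})$ is $(c,0)$ or $(0,c)$. This
makes $a^2(b+1)^2\varepsilon_c$ pairs, and proves \eqref{identity} for tensor
powers.

By multilinearity, \eqref{identity} holds on the real span of the tensor powers.
Applied there to $(f,g,g,f)$, it shows with Lemma~\ref{graphs}(iii) that
$\norm{\Gamma(f,g)}_2\leq M_n\norm{f}\norm{g}$ for a constant $M_n$. So $\Gamma$
extends from this dense subspace to a continuous bilinear map into $L^2$, and
the extension agrees with $\Gamma$ by the $L^1$ bound in \eqref{basic}. Both
sides of \eqref{identity} are thus continuous, and the general case follows.
\end{proof}

\subsection{The quantitative Fourth Moment Theorem}
It remains to compare \eqref{identity} with \eqref{fourth}.

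\begin{theorem}
\label{maintheorem}
Let $n\geq1$ and $F=I_n(f)$, where $f\in L^2(\R_+^n)$ is symmetric and
$\norm{f}=1$. Then \eqref{main} holds with the constant \eqref{constant}.
\end{theorem}

\begin{proof}
By \eqref{basic}, $\Gamma=\Gamma(f,f)$ is self-adjoint with trace $n$, so the
left-hand side of \eqref{main} equals $n^{-2}(\norm{\Gamma}_2^2-n^2)$. The term
$a=n$ in \eqref{identity} is exactly $n^2$. For each $a$, the coefficients add
up to
\[
\sum_{b+c=n-a}a^2(b+1)^2\varepsilon_c
=a^2\Big((n-a+1)^2+2\sum_{j=1}^{n-a}j^2\Big)=P_n(a).
\]
Hence, by Lemma~\ref{graphs}(iii),
\begin{equation}
\label{variance}
\norm{\Gamma}_2^2-n^2
=\sum_{a=1}^{n-1}\sum_{b+c=n-a}a^2(b+1)^2\varepsilon_c\,T_{a,b,c}(f)
\leq\sum_{a=1}^{n-1}P_n(a)\norm{f\cont{a}f}^2.
\end{equation}
By \eqref{fourth}, the last sum is at most $n^2C_n(\varphi(F^4)-2)$.
\end{proof}

Since $\norm{\cdot}_1\leq\norm{\cdot}_2$, the estimate \eqref{knps} now gives
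\cite[Corollary 3.8]{BC}.

\begin{corollary}
For $F$ as in Theorem~\ref{maintheorem} and a standard semicircular variable $S$,
\[
d_{\mathcal{C}_2}(F,S)\leq\frac{\sqrt{C_n}}{2}\sqrt{\varphi(F^4)-2}.
\]
\end{corollary}

We close with three points of comparison with \cite{BC}, none of which is used
above.

\begin{remark}\hfill
\label{remarks}
\begin{enumerate}[1.]
\item The constant in \cite{BC} is
$n^{-2}\max\{P_n(\lfloor u_0\rfloor),P_n(\lceil u_0\rceil)\}$, where, in terms
of $N=n+1$,
\begin{gather*}
u_0=\frac15\Big(4N-\frac{r}{\sqrt[3]{4}}-\frac{2N^2-5}{\sqrt[3]{2}\,r}\Big),\\
r^3=4N^3+10N+5\sqrt2\sqrt{4N^4-4N^2+5}.
\end{gather*}
This is the same number as \eqref{constant}. Indeed, with $v=4N-5u$,
\[
P_n'(u)=\frac{2u}{75}\Big(v^3-3\big(N^2-\tfrac52\big)v-2N^3-5N\Big).
\]
Since $(N^3+\frac52N)^2-(N^2-\frac52)^3=\frac{25}{8}(4N^4-4N^2+5)>0$, the cubic
has a single real root, and Cardano's formula shows that it corresponds to
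$u=u_0$. As $P_n$ vanishes at $0$ and $N$ and is positive in between, it
increases on $[0,u_0]$ and decreases on $[u_0,N]$.

\item Let $n\geq2$ and $f=e^{\otimes n}$ for a real unit vector $e$. Every
$T_{a,b,c}(f)$ equals $1$, so \eqref{variance} is an equality and
$\varphi(F^4)-2=n-1$. Any constant for which \eqref{main} holds is therefore at
least
\[
\frac{1}{n^2(n-1)}\sum_{a=1}^{n-1}P_n(a)\sim\frac{n^3}{90},
\qquad\text{while}\qquad C_n\sim\frac{72}{3125}\,n^3.
\]
Both asymptotics follow from the uniform convergence of $n^{-5}P_n(nt)$ to
$\frac23t^2(1-t)^3$ on $[0,1]$. Thus $C_n$ has the optimal order, and this order
is cubic, not linear as stated in the introduction of \cite{BC}. For $n=3$ the
lower bound is $43/18$ and $C_3=8/3$, which should replace the value $2$ quoted
in \cite[Remark 3.9]{BC}.

\item In the proof in \cite{BC}, the two ends of \eqref{variance} are asserted
to be equal. The bicontractions occurring there agree with $f\cont{a}f$ only up
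to permutations of the variables, so that step needs the triangle inequality;
the theorem itself is unaffected. The inequality can be strict. For real
orthonormal $e_1,e_2,e_3$, take
\[
f=\frac{1}{\sqrt6}\sum_{\sigma\in\mathfrak{S}_3}
e_{\sigma(1)}\otimes e_{\sigma(2)}\otimes e_{\sigma(3)}.
\]
Then $36\,T_{a,b,c}(f)$ is the number of proper edge colorings of $K(a,b,c)$
with three colors. Hence $T_{1,1,1}(f)=1/6$, whereas
$\norm{f\cont{1}f}^2=T_{1,2,0}(f)=1/3$.
\end{enumerate}
\end{remark}

\end{document}
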